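\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\sell}{s\ell}
\DeclareMathOperator{\dell}{d\ell}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
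\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimension bounds for the symbolic and divisorial analytic spreads]
{The symbolic and divisorial analytic spreads are bounded in terms of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symbolic powers $I^{(n)}$ of an ideal in a $d$-dimensional ring essentially of finite type over a field are generated by $O(n^{F_d})$ elements, where $F_d$ is the $d$th Fibonacci number. If the field is replaced by $\ZZ$, a Dedekind domain, or a one-dimensional Noetherian local ring, then $O(n^{2^{d-1}})$ elements suffice. The same bounds hold for $\RR$-divisorial filtrations. Both exponents are optimal up to an absolute constant factor, the first over every field of positive characteristic and the second over every complete local ring of dimension one. Over a complete local ring of dimension at least two there is no polynomial bound.
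\end{abstract}

\maketitle

\section{Introduction}

For an ideal $I$ of a Noetherian ring $R$, let
\[
I^{(n)}=\bigcap_{\fp\in\Min(I)}\bigl(I^nR_\fp\cap R\bigr)
\]
be its $n$th \emph{symbolic power}. Write $\mu(M)$ for the least size of a generating set of a module $M$. The growth of $\mu(I^{(n)})$ is measured by the \emph{symbolic analytic spread}
\[
\sell(I)=\inf\bigl\{t\in\RR\mid \mu(I^{(n)})=O(n^{t-1})\bigr\}.
\]

Dutta \cite{Dutta} and Dao and Monta\~no \cite{DM} bounded this growth under hypotheses such as $\dim(R/I)$ being small. Recently Monta\~no \cite[Theorem~A]{Mon} proved that $\sell(I)$ is finite whenever $R$ is essentially of finite type over a field. For a localization of an algebra with $t$ generators, his argument gives $\mu(I^{(n)})=O(n^{t2^{t+1}})$. In a related direction, Hoang and Tam \cite[Proposition~3.3]{HT} showed that the symbolic powers of a homogeneous prime in $t$ variables have regularity $O(n^{2^t})$. Both proofs use elimination in a polynomial ring over a field. Two problems are raised in \cite{Mon}: to make the bound effective, and to reach a larger class of rings.

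Our first theorem addresses both. Following Cohen \cite{Cohen}, a ring has \emph{finite rank} if there is a uniform bound on the numbers of generators of its ideals. Such rings are Noetherian of dimension at most one. They include fields, Dedekind domains, and all Noetherian semilocal rings of dimension at most one; see \cite[Chapter~3]{Sally}. Let $F_0=0$, $F_1=1$, $F_{i+1}=F_i+F_{i-1}$ be the Fibonacci numbers.

\begin{headthm}\label{thm:A}
Let $A$ be a ring of finite rank, let $R$ be essentially of finite type over $A$ with $d=\dim(R)\ge1$, and let $I\subseteq R$ be an ideal. Then
\[
\sell(I)\le 2^{d-1}+1.
\]
If $A$ is a field, then $\sell(I)\le F_d+1$.
\end{headthm}

The theorem covers algebras over $\ZZ$ and $\ZZ_p$, and its bounds do not involve a presentation of $R$. When $R$ is local we may localize $A$, so that every Noetherian base of dimension at most one is allowed. The proof gives the estimates $O(n^{2^{d-1}})$ and $O(n^{F_d})$ themselves, and it is unchanged if $\Ass(I)$ replaces $\Min(I)$ in the definition of $I^{(n)}$.

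Next let $R$ be a domain. A valuation $v$ of $\Quot(R)$ that is nonnegative on $R$, with center $\fp$, is \emph{divisorial} if its residue field has transcendence degree $\height(\fp)-1$ over that of $\fp$. An \emph{$\RR$-divisorial filtration} $\I=\{I_n\}_{n\ge0}$ is one of the form
\[
I_n=\{f\in R\mid v_i(f)\ge n\lambda_i\text{ for }1\le i\le s\},
\]
with the $v_i$ divisorial and $\lambda_i\in\RR_{>0}$. Its \emph{divisorial analytic spread} $\dell(\I)$ is defined like $\sell(I)$, with $I_n$ in place of $I^{(n)}$. Cutkosky \cite{Cut} obtained $\dell(\I)\le2$ for rational $\lambda_i$ on two-dimensional normal excellent local rings. Finiteness for domains essentially of finite type over a field is \cite[Theorem~B]{Mon}, where the exponent depends on the number of valuations and on a birational model for each. Our second theorem removes this dependence.

\begin{headthm}\label{thm:B}
Let $A$ be a ring of finite rank, let $R$ be a domain essentially of finite type over $A$ with $d=\dim(R)\ge1$, and let $\I$ be an $\RR$-divisorial filtration of $R$. Then $\dell(\I)\le 2^{d-1}+1$. If $A$ is a field, then $\dell(\I)\le F_d+1$.
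\end{headthm}

The third theorem shows that both growth rates are attained, and that the restriction on the dimension of the base is needed.

\begin{headthm}\label{thm:C}
In each of the following cases there are a $d$-dimensional local domain $R$, essentially of finite type over $A$, and a nonzero prime $\fp\subset R$ with $R_\fp$ regular that satisfy the stated inequality.
\begin{enumerate}
\item If $A$ is a field of positive characteristic and $d\ge10$: $\ \sell(\fp)\ge F_{d-8}+1$.
\item If $A$ is a complete Noetherian local ring of dimension one and $d\ge9$: $\ \sell(\fp)\ge2^{d-9}+1$.
\item If $A$ is a complete Noetherian local ring of dimension at least two, $d=8$, and $\psi\colon\ZZ_{>0}\to\ZZ_{>0}$ is any function: $\ \mu(\fp^{(n)})>\psi(n)$ for infinitely many $n$.
\end{enumerate}
\end{headthm}

In these examples $\{\fp^{(n)}\}$ is the divisorial filtration given by the order valuation of $R_\fp$, so the lower bounds apply to $\dell$ as well. Consequently, the supremum of either invariant in dimension $d$ has order of magnitude $\bigl(\frac{1+\sqrt5}{2}\bigr)^d$ over $\mathbb F_p$, and $2^d$ over $\ZZ_p$ or $\mathbb C[[t]]$. Moreover, \emph{the finiteness theorems of \cite{Mon} hold over a complete Noetherian local ring $A$ if and only if $\dim(A)\le1$}. As for the inequality $\sell(I)\le\dim(R)$ asked about in \cite{Mon} (see also \cite[Conjecture~5.1]{DM}), over a field it follows from Theorem~\ref{thm:A} for $d=2,3,4$, and Theorem~\ref{thm:C} shows that it fails for large $d$.

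Several ideas in the proofs come from earlier work. Lemma~\ref{lem:colon} is a simple form of Swanson's linear growth theorem \cite{Swanson}. Together with Aschenbrenner's degree bounds for syzygies \cite{Asch}, it would already give finiteness over a Dedekind domain, with an exponent depending on a presentation. Lemma~\ref{lem:torsion} adapts the hyperplane section arguments of Mumford \cite{Mumford}, Caviglia and Sbarra \cite{CS}, and Chardin, Fall, and Nagel \cite{CFN} to a one-dimensional base. Lemma~\ref{lem:fib} uses Lazard's idea of treating two variables at once \cite{Lazard}. The repeated exponentiation in Theorem~\ref{thm:C} is modeled on the construction of Mayr and Meyer \cite{MM}, and Lemma~\ref{lem:definable} combines functional equations of Mahler type with Liouville's lacunary series.

Two questions remain. We do not determine the exact suprema, and we do not know whether the Fibonacci rate is attained over a field of characteristic zero.

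\section{Preliminary lemmas}

Lemmas~\ref{lem:colon}--\ref{lem:main} serve the upper bounds, and Lemmas~\ref{lem:realize}--\ref{lem:rees} serve the examples. The first one replaces a localization by a colon with a controlled exponent.

\begin{lemma}\label{lem:colon}
Let $R$ be a Noetherian ring, $I\subseteq R$ an ideal, and $U\subseteq R$ a multiplicatively closed set. There is $h\in U$ such that $I^nU^{-1}R\cap R=I^n:h^n$ for every $n\ge1$.
\end{lemma}

\begin{proof}
The elements of $\operatorname{gr}_I(R)$ killed by some element of $U$ form a finitely generated ideal, so a single $h\in U$ kills them all. Suppose $uf\in I^n$ with $u\in U$. If $j<n$ and $h^jf\in I^j$, then $u$ kills the class of $h^jf$ in $I^j/I^{j+1}$, whence $h^{j+1}f\in I^{j+1}$. By induction $h^nf\in I^n$. The other inclusion is clear.
\end{proof}

Let $R_0$ be a finitely generated algebra over a Noetherian ring $A$. We say that a sequence of ideals $\{L_n\}_{n\ge1}$ of $R_0$ has \emph{linear complexity} if there are constants $s,c$ such that
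\begin{equation}\label{eq:linear}
L_n=\bigcap_{i=1}^s\,(J_{i,n}:h_{i,n}),
\end{equation}
where $h_{i,n}$ and a set of generators of $J_{i,n}$ are polynomials of degree at most $cn$ in fixed algebra generators of $R_0$. The choice of algebra generators is immaterial. The property is preserved by finite intersections, by flat base change of $A$, by reindexing $n\mapsto\lceil n\lambda\rceil$, and by taking preimages under a surjection of finitely generated $A$-algebras. Valuation ideals provide an example.

\begin{lemma}\label{lem:valuation}
Suppose $R_0$ is a domain and $R_0\subseteq V\subseteq\Quot(R_0)$, where $(V,\fm_V)$ is a DVR essentially of finite type over $R_0$. Then $\{\fm_V^n\cap R_0\}$ has linear complexity.
\end{lemma}

\begin{proof}
Write $V$ as a localization of $R_0[a_1/g,\dots,a_r/g]$ with $g,a_i\in R_0$, and put
\[
\mathcal R=R_0[gT,a_1T,\dots,a_rT]\subseteq V[(gT)^{\pm1}].
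\]
Let $\fQ\subset\mathcal R$ be the contraction of the ideal generated by $\fm_V$, and let $U$ consist of the homogeneous elements outside $\fQ$. Then $U^{-1}\mathcal R=V[(gT)^{\pm1}]$. Lemma~\ref{lem:colon} gives $hT^e\in U$ such that $\fm_V^n\cap R_0=J_n:h^n$, where $J_nT^{en}=(\fQ^n)_{en}$. This component is spanned over $R_0$ by products of $n$ homogeneous generators of $\fQ$ and at most $en$ of the elements $gT,a_iT$. Hence $J_n$ is generated in degree $O(n)$.
\end{proof}

For an $A$-module $N$ let $\nu(N)=\sup\{\mu(N')\mid N'\subseteq N\}$. This function is subadditive on short exact sequences and does not increase on passing to submodules or quotients. In particular $\nu(N)\le\nu(A)\mu(N)$.

In the next three lemmas $(A,\fn,\kk)$ is a local ring with $\kk$ infinite, and $S$ is a standard graded polynomial ring over $A$. For a finitely generated graded $S$-module $M$ we set
\[
\Gamma M=H^0_{S_+}(M),\quad \overline M=M/\Gamma M,\quad
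\lambda(M)=\sum_j\nu\bigl((\Gamma M)_j\bigr),\quad \beta_i(M)=\dim_\kk\Tor_i^S(M,\kk).
\]
Regularity is taken with respect to $S_+$. If $t_i(M)$ is the top degree of $\Tor_i^S(M,A)$, then $t_i(M)\le\reg M+i$; see \cite{BCV}. Given integers $b,n\ge1$ and $D\ge0$, we say that $M$ has \emph{type $(b,D,n)$} if
\begin{itemize}
\item $\nu(A)\le b$ and $S$ has at most $b$ variables;
\item $M=S^s/K$, where $s\le b$ and $K$ is generated in degrees at most $n$;
\item $M$ is killed by a homogeneous ideal $H$, generated in degrees at most $b$, such that $\dim S/(H+\fn S)\le D$.
\end{itemize}
The letter $C$ stands for constants depending only on $b$, $D$, and the homological degree in question.

When $D\ge1$, we call $l\in S_1$ \emph{general} for $M$ if it avoids those primes of $\Ass(M)\cup\Min(H+\fn S)$ that do not contain $S_+$. Such forms exist by Nakayama's lemma, as $\kk$ is infinite. For general $l$, the module $M/lM$ has type $(b,D-1,n)$, the form $l$ is regular on $\overline M$, and there is an exact sequence
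\begin{equation}\label{eq:section}
0\longrightarrow\Gamma M/l\Gamma M\longrightarrow M/lM\longrightarrow\overline M/l\overline M\longrightarrow0.
\end{equation}

We first bound the size of $\Gamma M$, with $\nu$ playing the role of length.

\begin{lemma}\label{lem:torsion}
Let $M$ have type $(b,D,n)$. Then $\reg M$ and $\lambda(M)$ are at most $C$ if $D=0$, and at most $Cn^{2^{D-1}}$ if $D\ge1$.
\end{lemma}

\begin{proof}
If $D=0$, the image of $H$ in $S/\fn S$ contains a system of parameters of degree $b$. By Nakayama's lemma $S/H$ vanishes in degrees at least $b^2$, and the assertion follows.

Let $D\ge1$, take $l$ general, and put $\rho=\max\{n,\reg(M/lM)\}$ and $\lambda=\lambda(M/lM)$. By induction on $D$, it is enough to prove
\begin{equation}\label{eq:recursion}
\reg M\le\rho+\lambda,\qquad\lambda(M)\le(\rho+\lambda+1)\lambda.
\end{equation}
Write $G=\Gamma M$. By \eqref{eq:section}, $G/lG$ embeds in $\Gamma(M/lM)$. Thus $G/lG$ vanishes above degree $\rho$, and summing the inequalities $\nu(G_j)\le\nu(G_{j-1})+\nu((G/lG)_j)$ gives $\nu(G_j)\le\lambda$ for all $j$. The same sequence gives $\reg\overline M=\reg(\overline M/l\overline M)\le\rho$. Therefore
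\[
t_0(G)\le\rho,\qquad t_1(G)\le\max\{t_1(M),t_2(\overline M)\}\le\rho+2.
\]
So $G$ has a presentation with generators of degree at most $\rho$ and relations of degree at most $\rho+2$. The finite length module $E=G/\fn G$ has such a presentation over $S/\fn S$.

Computing over $S/\fn S$, we get $t_1(lE)\le\max\{t_1(E),t_2(E/lE)\}\le\rho+2$. The exact sequence
\[
0\to(0:_El)(-1)\to E(-1)\to lE\to0
\]
now shows that $0:_El$ is generated in degrees at most $\rho+1$. For $j\ge\rho+1$ the map $l\colon E_j\to E_{j+1}$ is onto. If it is also injective, then it is bijective in all higher degrees, which forces $E_j=0$. Hence from $j=\rho+1$ on, $\dim_\kk E_j$ decreases strictly until it reaches zero. Since $\dim_\kk E_{\rho+1}\le\lambda$, Nakayama's lemma gives $G_j=0$ for $j>\rho+\lambda$. This proves \eqref{eq:recursion}.
\end{proof}

Over a field there is a better recursion, which accounts for the Fibonacci numbers.

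\begin{lemma}\label{lem:fib}
Suppose $A=\kk$ and $M$ has type $(b,D,n)$. Then $\dim_\kk(0:_Mx)\le Cn^{F_D}$ for some $x\in S_1$.
\end{lemma}

\begin{proof}
If $\dim S/H\le0$, then $\dim_\kk M\le C$. So we may assume $D=\dim S/H\ge1$. Let $P_0$ be a Noether normalization of $S/H$ generated by linear forms. We shall choose polynomial subrings $P_0\supset P_1\supset\dots\supset P_{D-1}$, generated by linear forms, with $\dim P_i=D-i$. Let
\[
0\longrightarrow K_i\longrightarrow E_i\longrightarrow M\longrightarrow0
\]
be the minimal graded free cover of $M$ over $P_i$. The module $E_i$ may have infinite rank, but its graded components are finite-dimensional, and $K_i\otimes_{P_i}\kk=\Tor_1^{P_i}(M,\kk)$. Let $\alpha_i$ and $\tau_i$ be the least positive integers bounding the rank of $K_i$ and the degrees of its minimal generators.

Lemma~\ref{lem:torsion} gives $\reg(S/H)\le C$. So over $P_0$ the ring $S/H$ has at most $C$ generators, and its generators and relations have degree at most $C$. It follows that $\alpha_0\le C$ and $\tau_0\le Cn$. We will arrange that
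\begin{equation}\label{eq:fib}
\tau_{i+1},\ \tau_{i+2}\le3\alpha_i\tau_i,\qquad\alpha_{i+1}\le\alpha_i\tau_i.
\end{equation}
These inequalities yield $\tau_i\le Cn^{F_i}$ and $\alpha_i\le Cn^{F_{i+1}}$ for $i\ge1$. Over $P_{D-1}=\kk[x]$ the module $K_{D-1}$ is free of rank $\dim_\kk(0:_Mx)$, so the lemma will follow.

Suppose $P_i$ has been chosen and $K_i$ is finitely generated, of rank $r$. Consider the matrix whose columns are minimal homogeneous generators of $K_i\subseteq E_i$. Let $\fd_i\ne0$ be its ideal of $r\times r$ minors, with $\fd_i=P_i$ if $r=0$. Write $\fd_i=g\fu_i$, where $g$ is the greatest common divisor of the minors. Then $\fu_i$ is generated in degrees at most $\alpha_i\tau_i$ and lies in no prime of height one. We choose $P_{i+1}$ so that
\begin{equation}\label{eq:choice}
P_i/\fd_i\quad\text{and, if $i\ge1$,}\quad P_{i-1}/\fu_{i-1}\quad\text{are finite over }P_{i+1}.
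\end{equation}
This is possible because both are finite $P_i$-modules of dimension less than $\dim P_i$; for the second one, finiteness comes from the previous step and $\fd_{i-1}\subseteq\fu_{i-1}$.

Let $\Delta$ be a nonzero $r\times r$ minor. Its columns define $\iota\colon P_i^r\to K_i$. Projection to its rows, followed by the adjugate matrix, defines $\pi\colon E_i\to P_i^r$. By Cramer's rule $\iota\pi$ is multiplication by $\Delta$ on $K_i$, and $\pi(K_i)\subseteq gP_i^r$. Dividing by $g$ and taking linear combinations, we see that multiplication by any $u\in\fu_i$ on $K_i$ factors through a free module.

To bound $\tau_{i+c}$ for $c\in\{1,2\}$, let a prime denote reduction modulo $(P_{i+c})_+$. Then $P_i'$ is a polynomial ring in $c$ variables, and
\[
Z=\ker(K_i'\to E_i')=\Tor_1^{P_{i+c}}(M,\kk).
\]
By the previous paragraph $\fd_i$ kills $Z$, and $\fd_iP_i'\ne0$ by \eqref{eq:choice}. So $Z$ is the torsion submodule of $K_i'$. It maps to zero in every free module, and hence $\fu_iZ=0$. By \eqref{eq:choice}, the ideal $\fu_iP_i'$ contains a regular sequence $u_1,\dots,u_c$ of forms of degree $\alpha_i\tau_i$.

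We claim $Z\cap(u_1,\dots,u_c)K_i'=0$. If $u_cy\in Z$, then $y\in Z$ and so $u_cy=0$; this settles $c=1$. Let $c=2$ and $z=u_1y_1+u_2y_2\in Z$. Factor multiplication by $u_1$ as $\iota_1\pi_1$ through a free module. From $u_1\pi_1(y_1)+u_2\pi_1(y_2)=0$ we get $\pi_1(y_1)=u_2y$ for some $y$. Then $z=u_2(\iota_1(y)+y_2)$, so $z=0$ as before. The claim shows that $Z$ vanishes above degree $\tau_i+2\alpha_i\tau_i$. This is the first part of \eqref{eq:fib}, and it also shows that $K_{i+1}$ is finitely generated.

Finally take $c=1$. By \eqref{eq:choice}, the image $L$ of $K_i$ in $E_i'$ is free of rank $r$, with a basis in degrees at most $\tau_i$. As graded vector spaces, $E_i\cong P_{i+1}\otimes_\kk E_i'$ and $E_{i+1}\cong P_{i+1}\otimes_\kk(E_i'/L)$. Also $K_i$ embeds, by projection to $r$ rows, in a free module of rank $r$ generated in nonnegative degrees. Thus
\begin{align*}
\dim_\kk(K_{i+1})_j&=\dim_\kk(K_i)_j-\dim_\kk(P_{i+1}\otimes_\kk L)_j\\
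&\le r\dim_\kk(P_i)_j-r\dim_\kk(P_i)_{j-\tau_i}\le r\tau_i\dim_\kk(P_{i+1})_j.
\end{align*}
Letting $j\to\infty$ gives $\alpha_{i+1}\le\alpha_i\tau_i$.
\end{proof}

Set $\eps(0)=0$. For $D\ge1$ set $\eps(D)=F_D$ if the base ring is a field, and $\eps(D)=2^{D-1}$ otherwise. The two previous lemmas lead to the following bound on Betti numbers.

\begin{lemma}\label{lem:betti}
If $M$ has type $(b,D+1,n)$, then $\beta_i(\overline M)\le Cn^{\eps(D)}$ for each $i$.
\end{lemma}

\begin{proof}
Take $l$ general and put $N=M/lM$. By \eqref{eq:section} there is an exact sequence
\[
0\to G\to\overline M/l\overline M\to\overline N\to0,
\]
where $G$ is a graded quotient of $\Gamma N$. As $l$ is regular on $\overline M$,
\[
\beta_i(\overline M)\le\beta_i(\overline M/l\overline M)\le\beta_i(G)+\beta_i(\overline N).
\]
The last term vanishes for $D=0$. By induction it suffices to show $\beta_i(G)\le Cn^{\eps(D)}$.

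Filter $G$ by degree. The $u$th Betti number of $G_j$ over $A$ is at most $b^u\mu(G_j)$. Tensoring its resolution with the Koszul complex of the variables gives $\beta_i(G)\le C\sum_j\mu(G_j)\le C\lambda(N)$, and Lemma~\ref{lem:torsion} applies.

If $A$ is a field, choose $x$ for $N$ as in Lemma~\ref{lem:fib}. Since $G$ and $\Gamma N$ have finite length,
\[
\dim_\kk(0:_Gx)=\dim_\kk G/xG\le\dim_\kk\Gamma N/x\Gamma N=\dim_\kk(0:_{\Gamma N}x)\le Cn^{F_D}.
\]
Computing Koszul homology with respect to $x$ first, we obtain $\beta_i(G)\le Cn^{F_D}$.
\end{proof}

We now return to an arbitrary base of finite rank and prove the estimate used for both upper bounds.

\begin{lemma}\label{lem:main}
Let $A$ have finite rank, let $R_0$ be a finitely generated $A$-algebra, and let $\{L_n\}$ be a sequence of ideals of linear complexity. For each $d\ge1$ there is a constant $C$ such that $\mu((L_n)_\fp)\le Cn^{\eps(d)}$ for all $n\ge1$ and all primes $\fp\subset R_0$ of height at most $d$.
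\end{lemma}

\begin{proof}
Fix $\fp$. The kernel of $R_0\to(R_0)_\fp$ is one of finitely many ideals. After factoring it out, we may assume that every minimal prime of $R_0$ lies in $\fp$. Homogenize a presentation of $R_0$ to obtain $S/H$ with $S=A[x_0,\dots,x_m]$, and let $\fP\subset S$ be the homogenization of $\fp$. Every minimal prime of $H$ lies in $\fP$.

Put $\fn=\fp\cap A$ and $A'=A[X]_{\fn A[X]}$, a local ring with infinite residue field. We claim that $\nu(A')$ is bounded independently of $\fn$. It is finite for each of the finitely many $\fn\in\Ass(A)$. For any other $\fn$, the rings $A_\fn$ and $A'$ are Cohen--Macaulay of dimension one. For such rings $\nu$ equals the multiplicity \cite[Chapter~3]{Sally}, so $\nu(A')=\nu(A_\fn)\le\nu(A)$.

Replace $A$ by $A'$ and extend $\fn$, $H$, and $\fP$. The minimal primes of $H$ still lie in $\fP$, and $(S/H)_\fP$ is a faithfully flat local extension of $(R_0)_\fp$ of the same dimension. Let $e=\dim S/\fP\ge1$. Noetherian rings of dimension at most one are universally catenary. Hence the localization of $S/H$ at $\fn+S_+$ has dimension at most $d+e$, and so $\dim S/(H+\fn S)\le d+e$.

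Homogenize the elements and generators in \eqref{eq:linear} to degree $cn$, obtaining $\tilde h_i$ and ideals $\tilde J_i$. Set
\[
M=\bigoplus_{i=1}^sS/(H+\tilde J_i),\qquad v=(\tilde h_1,\dots,\tilde h_s)\in M,\qquad M'=M/Sv.
\]
After enlarging $c$, both modules have type $(b,d+e,cn)$, with $b$ and $c$ independent of $n$ and $\fp$. The ideals $\operatorname{ann}(v)$ and $L_n$ have the same extension to $(S/H)_\fP$. Writing $\beta_i^\fP$ for Betti numbers over $S_\fP$, we get
\[
\mu((L_n)_\fp)\le1+\beta_1^\fP(Sv)\le1+\beta_1^\fP(M)+\beta_2^\fP(M').
\]
Let $N$ be $M$ or $M'$. Factoring out successive general forms $l_1,\dots,l_{e-1}$ gives a module $N'$ of type $(b,d+1,cn)$. There is a homogeneous prime $\fQ\supseteq\fP+(l_1,\dots,l_{e-1})$ not containing $S_+$. The $l_j$ form a regular sequence on $N_\fQ$, unless this module is zero, and $(\Gamma N')_\fQ=0$. Betti numbers do not increase under localization, so Lemma~\ref{lem:betti} gives
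\[
\beta_i^\fP(N)\le\beta_i^\fQ(N)\le\beta_i^\fQ(N')\le\beta_i(\overline{N'})\le Cn^{\eps(d)}.\qedhere
\]
\end{proof}

We turn to the tools for Theorem~\ref{thm:C}. Let $B$ be a Noetherian domain, $\tau$ a variable, and $\Sigma=\{0,1,\tau,\tau^2\}^2$. A \emph{system} over $B$ is a finite set of equations
\begin{equation}\label{eq:system}
\sum_{j=1}^r\sum_{\sigma\in\Sigma}c_{j,\sigma}\,f_j(\sigma)=0,\qquad c_{j,\sigma}\in B[\tau].
\end{equation}
We write $\Sol_n$ for the $B$-module of its solutions $(f_1,\dots,f_r)$ in forms of degree $n$ in $B[z_0,z_1]$. The next lemma realizes all these modules through the symbolic powers of one prime.

\begin{lemma}\label{lem:realize}
Given a system over $B$ and a maximal ideal $\fm\subset B$, there are a local domain $R$ of dimension $\height(\fm)+5$, essentially of finite type over $B$, and a height two prime $\fp\subset R$ with $R_\fp$ regular, such that $\mu(\fp^{(n)})\ge\mu((\Sol_n)_\fm)$ for all $n\ge1$.
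\end{lemma}

\begin{proof}
Let $P=B[z_0,z_1,w_0,w_1]$. For $\sigma\in\Sigma$ define $\phi_\sigma\colon P\to B[\tau]$ by $(z_0,z_1)\mapsto\sigma$ and $(w_0,w_1)\mapsto(1,\tau^2)$. Let $P'\subseteq P$ be the graded subring spanned by the forms whose image under $\phi_\sigma$ is independent of $\sigma$. It contains $B$, $w_0$, $w_1$, and
\[
g_i=z_i(z_i-w_0)(z_i-w_1)(z_i^2-w_0w_1),\qquad i=0,1,
\]
because every $\phi_\sigma$ kills $g_i$. Let $L\subseteq P^r$ be spanned by the tuples of forms of a common positive degree that satisfy the system with $\phi_\sigma(f_j)$ in place of $f_j(\sigma)$. Then $L$ is a graded $P'$-module. With a new variable $e$, define the subring
\[
R_0=P'\oplus\Bigl\{\sum_{j=1}^rf_je^{r+j-1}\Bigm|f\in L\Bigr\}\oplus e^{2r}P[e]\ \subseteq\ P[e].
\]
It contains the Noetherian ring $B[w_0,w_1,g_0,g_1,e^{2r}]$, over which $P[e]$ is finite. So $R_0$ is a finitely generated $B$-algebra and $P[e]$ is finite over it.

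Put $\fp=(z_0,z_1)P[e]\cap R_0$. Since $R_0[e^{-2r}]=P[e^{\pm1}]$, we have $(R_0)_\fp=P[e]_{(z_0,z_1)}$. This ring is regular of dimension two, and $\fp^{(n)}=(z_0,z_1)^nP[e]\cap R_0$.

Send an element $(a,f,*)\in\fp^{(n)}$ to the degree $n$ component of $f$. This component involves only $z_0$ and $z_1$, so we obtain a surjection $\fp^{(n)}\to\Sol_n$. It is $R_0$-linear when $R_0$ acts on $\Sol_n$ through the map $R_0\to B$ that sets the five variables to zero. Indeed, the product with $(a',f',*)$ has middle component $a'f+af'$, and $af'$ has no terms of degree at most $n$.

Let $R$ be the localization of $R_0$ at the preimage of $\fm$, which contains $\fp$. The only prime of $P[e]$ over this preimage is $\fm+(z_0,z_1,w_0,w_1,e)$. Hence $\dim(R)=\height(\fm)+5$.
\end{proof}

To construct systems we use the following language. Fix an infinite set $\Omega\subseteq\ZZ_{>0}$. The objects below are families indexed by $n\in\Omega$, and we omit the index. A submodule $Z\subseteq B^r$ is \emph{definable} if one system, in at least $r$ unknowns, satisfies
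\[
Z=\{(f_1(1,0),\dots,f_r(1,0))\mid f\in\Sol_n\}\qquad\text{for all }n\in\Omega.
\]
By merging systems, we see that definability is preserved by finite conjunctions, by imposing fixed $B$-linear equations, and by existential quantifiers.

A \emph{definable algebra} is a $B$-algebra $O$ together with a $B$-linear surjection $B^r\to O$ with definable kernel, where $r$ is independent of $n$. A submodule of $O^s$ is definable if its preimage in $B^{rs}$ is. An element $c\in O$ is definable if the graph of multiplication by $c$ is. We record three immediate consequences.
\begin{itemize}
\item Elements of $B$ that are independent of $n$ are definable, as are sums and products of definable elements. For definable $c,c'$ the ideals $(c)$ and $(c):c'$ are definable, and so are finite sums of definable ideals.
\item The quotient of $O$ by a definable ideal is a definable algebra. So is $O[b]/(f)$, if $f$ is monic of fixed degree with definable coefficients. In both cases definable elements remain definable. In the second, $b$ is definable through the companion matrix of $f$.
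\item Every definable ideal $\fc\subseteq O$ is a quotient of $\Sol_n$ for some system. So Lemma~\ref{lem:realize} provides $R$ and $\fp$ with
\begin{equation}\label{eq:lower}
\mu(\fp^{(n)})\ge\mu_{B_\fm}(\fc_\fm)\qquad\text{for all }n\in\Omega.
\end{equation}
\end{itemize}

The next lemma supplies the definable elements from which the constructions start.

\begin{lemma}\label{lem:definable}
\begin{enumerate}
\item For every $y\in B$ and every $\Omega$, the element $y^n$ is definable in $B$.
\item Let $B$ contain a complete Noetherian local ring $(V,\fn)$. Let $t_0,\dots,t_{s-1}\in\fn$, and let $\kappa_0,\dots,\kappa_{s-1}$ be integer valued functions with $\kappa_j(n)\ge n$. Then $\Omega$ can be chosen so that each $t_j^{\kappa_j(n)}$, multiplied by a suitable unit of $V$ depending on $n$, is definable in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $g,g'$ range over forms of degree $n$, the polynomial $\tau g(\tau,\tau^2)+\tau^3g'(\tau,\tau^2)$ ranges over all multiples of $\tau^{n+1}$ of degree at most $2n+3$. Thus a system may include congruences modulo $\tau^{n+1}$ between expressions as in \eqref{eq:system} of degree at most $2n+3$.

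(1) The congruence $(1-y\tau)f(1,\tau)\equiv a$, for $a\in B$, has the unique solution $f(1,\tau)=a\sum_{i\le n}y^i\tau^i$. It satisfies $f(0,1)=y^na$.

(2) Write $n=\sum_i\delta_i(n)2^i$ in binary. For $t\in B$ and $0\le j<s$ put $\theta_j(n;t)=\sum_i\delta_{si+j}(n)t^i$. For $\delta\in\{0,1\}$ we have
\[
\theta_0(2n+\delta;t)=\delta+t\,\theta_{s-1}(n;t),\qquad\theta_j(2n+\delta;t)=\theta_{j-1}(n;t)\quad(j\ge1).
\]
Given $a\in B$, impose $f_j(1,0)=0$ for all $j$, together with
\begin{gather*}
(1-\tau^2)\bigl(f_0(1,\tau)-t(1+\tau)f_{s-1}(1,\tau^2)\bigr)\equiv a\tau,\\
f_j(1,\tau)\equiv(1+\tau)f_{j-1}(1,\tau^2)\quad(j\ge1).
\end{gather*}
Comparing coefficients, the unique solution is $f_j(1,\tau)=a\sum_{i\le n}\theta_j(i;t)\tau^i$. Evaluation at $(0,1)$ shows that $\theta_j(n;t)$ is definable.

Now let $\Omega=\{n_1,n_2,\dots\}$, where $n_1=1$ and $n_{u+1}=n_u+\sum_j2^{s\kappa_j(n_u)+j}$. There are no carries in this sum, so
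\[
\theta_j(n_{u+1};t_j)=\theta_j(n_u;t_j)+t_j^{\kappa_j(n_u)}.
\]
Moreover $\kappa_j(n_{u+1})\ge n_{u+1}>\kappa_j(n_u)$. Hence $\theta_j(n_u;t_j)$ converges to some $\gamma_j\in V$. For $n\in\Omega$, the definable element $\gamma_j-\theta_j(n;t_j)$ lies in $t_j^{\kappa_j(n)}(1+\fn)$.
\end{proof}

The last lemma converts large exponents into large numbers of generators.

\begin{lemma}\label{lem:rees}
Let $y_1,y_2$ be a regular sequence in a maximal ideal $\fn$ of a Noetherian domain $Q_0$. Put $Q=Q_0[y_1T,y_2T]$, $\fm_Q=\fn+Q_+$, and $\fc=(y_1^N):_Qy_2^N$. Then $\fc/\fm_Q\fc$ has dimension greater than $N$ over $Q_0/\fn$.
\end{lemma}

\begin{proof}
We have $Q_j=(y_1,y_2)^jT^j$. If $aT^j\in\fc$, then $a\in y_1^NQ_0$ by regularity of the sequence. The converse holds for $j\le N$, since $y_1^N,y_2^N\in(y_1,y_2)^j$. Thus $\fc_j=y_1^NQ_0T^j$ and $(\fm_Q\fc)_j=y_1^N\fn T^j$ for $0\le j\le N$.
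\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Let $U$ be the complement of the union of the primes used to define $I^{(n)}$. Then $I^{(n)}=I^nU^{-1}R\cap R$, so Lemma~\ref{lem:colon} gives $h$ with $I^{(n)}=I^n:h^n$. Express $R$ as a localization of a finitely generated $A$-algebra $R_0$, and write $I=JR$ with $J\subseteq R_0$. After multiplying $h$ by a unit, we may take it from $R_0$. The sequence $L_n=J^n:_{R_0}h^n$ has linear complexity, and $I^{(n)}=L_nR$.

Primes of $R$ correspond to primes of $R_0$ of height at most $d$. By Lemma~\ref{lem:main}, every localization of $I^{(n)}$ is generated by $Cn^{\eps(d)}$ elements, for a single constant $C$. Forster's theorem \cite{Forster} states that a finitely generated module $M$ over a $d$-dimensional Noetherian ring satisfies $\mu(M)\le d+\max_\fp\mu(M_\fp)$. Therefore $\mu(I^{(n)})=O(n^{\eps(d)})$.
\qed

\section{Proof of Theorem~\ref{thm:B}}

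Replacing $A$ by its image, we may assume $A\subseteq R_0\subseteq R$, where $R_0$ is finitely generated over $A$ and $R$ is a localization of $R_0$. The $v_i$ are divisorial valuations of $R_0$. By \cite[Theorem~9.3.2]{HS}, a divisorial valuation ring of a Noetherian domain is a DVR, and it is essentially of finite type over the domain if the latter is locally analytically unramified, for instance excellent. Rescale $v_i$ and $\lambda_i$ so that $v_i$ has value group $\ZZ$, let $V_i$ be its valuation ring, and set
\[
J_{i,m}=\{f\in R_0\mid v_i(f)\ge m\},\qquad L_n=\bigcap_{i=1}^sJ_{i,\lceil n\lambda_i\rceil}.
\]
Then $I_n=L_nR$. By Forster's theorem it suffices to prove $\mu((L_n)_\fp)\le Cn^{\eps(d)}$, uniformly for the primes $\fp\subset R_0$ of height at most $d$.

Let $\fn_i$ be the center of $v_i$ on $A$. If $\fn_i=0$, then $v_i$ is a divisorial valuation of the excellent domain $R_0\otimes_A\Quot(A)$. So $V_i$ is essentially of finite type over $R_0$, and $\{J_{i,m}\}_m$ has linear complexity by Lemma~\ref{lem:valuation}. If $\fn_i\ne0$, then $\fn_i$ is maximal and $J_{i,m}\supseteq\fn_i^m$, so $J_{i,m}$ localizes to the unit ideal unless $\fp\cap A=\fn_i$. Lemma~\ref{lem:main} therefore settles all $\fp$ that do not lie over a nonzero $\fn_i$. In particular, the proof is complete when $A$ is a field.

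It remains to treat the primes over one of finitely many nonzero maximal ideals $\fn$. Let $\widehat A$ be the completion of $A_\fn$, an excellent ring of finite rank, and put $R_1=R_0\otimes_A\widehat A$. We have $R_1/\fn^mR_1=R_0/\fn^mR_0$ for all $m$. Thus the primes of $R_0$ and $R_1$ over $\fn$ correspond, and corresponding local rings have the same completion. By Lemma~\ref{lem:main} and flatness, it is enough to show that each $\{J_{i,m}R_1\}_m$ has linear complexity over $\widehat A$. Only the case $\fn_i=\fn$ requires an argument.

In that case there is a natural map $R_1\to\widehat{V_i}$. Let $R'$ be its image, and let $v'$ be the valuation induced on $\Quot(R')$. It has the same value group and residue field as $v_i$. The center of $v'$ has the same residue field as the center of $v_i$ on $R_0$, and its height is no larger. By Abhyankar's inequality \cite[Theorem~1]{Abh}, this height exceeds the residual transcendence degree of $v'$. Hence the two heights agree, and $v'$ is a divisorial valuation of the excellent domain $R'$. Its valuation ideals have linear complexity by Lemma~\ref{lem:valuation}. Since $R_1=R_0+\fn^mR_1$ and $\fn^m\subseteq J_{i,m}$, their preimages in $R_1$ are the ideals $J_{i,m}R_1$, as required.
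\qed

\section{Proof of Theorem~\ref{thm:C}}

We treat the three parts in reverse order. In each we choose $B$ and $\fm$, construct a definable ideal with many generators, and apply \eqref{eq:lower}. Recall that the normalization of a complete local domain is a module-finite complete local domain.

\subsection*{Proof of (3)}
Let $V$ be the normalization of a two-dimensional domain quotient of $A$. A system of parameters $y_1,y_2$ of $V$ is a regular sequence. Let $B=V[y_1T,y_2T]$; its homogeneous maximal ideal $\fm$ has height three. Put $N=\max\{n,\psi(n)\}$. By Lemma~\ref{lem:definable}(2), the ideal $(y_1^N):_By_2^N$ is definable for a suitable $\Omega$. Lemma~\ref{lem:rees} and \eqref{eq:lower} give $\mu(\fp^{(n)})>N$ for $n\in\Omega$, with $\dim(R)=8$.

\subsection*{Proof of (2)}
Let $V$ be the normalization of a one-dimensional domain quotient of $A$. It is a complete DVR, say with uniformizer $t$. Put $k=d-9$ and
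\[
Q=V[y_1,y_2,y_1T,y_2T],\qquad B=Q[x_1,\dots,x_k].
\]
The maximal ideal $\fm$ generated by $t$ and the displayed algebra generators has height $k+4$. Define
\[
N_i=n^{2^i},\qquad K_k=n,\qquad K_{i-1}=K_i(N_{i-1}+1).
\]
In this part we ignore factors that are units of $V$. By Lemma~\ref{lem:definable}(2), choose $\Omega$ so that all $t^{K_i}$ and $t^{K_iN_{i-1}}$ are definable. Then
\[
O_i=B/(x_1,\dots,x_i,t^{K_i}),\qquad0\le i\le k,
\]
are definable algebras. We claim that $y^{N_i}$ is definable in $O_i$ for each $y\in\{x_{i+1},\dots,x_k,y_1,y_2\}$.

For $i=0$ this is Lemma~\ref{lem:definable}(1). For $i\ge1$, induction shows that
\[
O'=O_{i-1}/(x_i-t^{K_i}y^{N_{i-1}})\cong(Q/t^{K_{i-1}}Q)[x_{i+1},\dots,x_k]
\]
is a definable algebra in which $x_i^{N_{i-1}}=t^{K_iN_{i-1}}y^{N_i}$ is definable. So the condition
\[
t^{K_iN_{i-1}}z'=x_i^{N_{i-1}}z
\]
on pairs $z,z'\in O'$ is definable. Since $Q$ is free over $V$ and $K_{i-1}-K_iN_{i-1}=K_i$, it holds exactly when $z'=y^{N_i}z$ in $O'/t^{K_i}O'=O_i$. This proves the claim.

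It follows that $(y_1^{N_k}):y_2^{N_k}$ is a definable ideal of $O_k/tO_k=Q/tQ$. By Lemma~\ref{lem:rees} and \eqref{eq:lower}, $\mu(\fp^{(n)})>n^{2^k}$ for $n\in\Omega$, with $\dim(R)=k+9=d$.

\subsection*{Proof of (1)}
Write $\kk=A$, let $p$ be its characteristic, and put $k=d-10$. Let
\[
Q=\kk[y_1,y_2,y_1T,y_2T],\qquad B_i=Q[x_i,\dots,x_{k+2}],\qquad B=B_1.
\]
The maximal ideal $\fm=\fm_QB+(x_1,\dots,x_{k+2})$ has height $k+5$. Let $\Omega$ consist of the powers of $p$ that are at least $2k+6$. Set
\[
q_i=n^{F_i},\qquad e_i=(12(k+3))^{k+1-i},\qquad\mathcal Y_i=\{x_j\mid j\ge i\}\cup\{y_1,y_2\},
\]
so that $q_{i+1}=q_iq_{i-1}$. For $0\le i\le k$ we construct a $B$-algebra $\Lambda_i$ and an ideal $\fa_i\subseteq\Lambda_i$ such that
\begin{itemize}
\item[(a)] $\Lambda_i$ is a nonzero finite free $B_{i+1}$-module;
\item[(b)] $\fa_i\subseteq\bigl(x_{i+1}^{3q_{i+1}},\,x_{i+2}^{3e_{i+1}q_{i+2}}\bigr)$;
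\item[(c)] $O_i=\Lambda_i/\fa_i$ is a definable algebra in which $x_1,\dots,x_i$ are nilpotent, and in which $y^{q_j}$ is definable whenever $j\le i+2$ and $y\in\mathcal Y_j$.
\end{itemize}
By Lemma~\ref{lem:definable}(1) we may take $\Lambda_0=B$ and $\fa_0=0$.

Let $i\ge1$. Put $c_0=1$, and let $c_1,\dots,c_r$ be the elements $y^{q_{i+1}}$ with $y\in\mathcal Y_{i+2}$; here $r\le k+2$. With a new variable $b$, define
\[
a=x_{i+2}^{e_iq_{i+1}},\qquad g=\sum_{l=0}^rc_la^lb^{r-l},\qquad
\Lambda_i=\frac{\Lambda_{i-1}[b]}{\bigl(gb-x_{i+1}^{e_iq_{i-1}},\ ga-x_i\bigr)}.
\]
By (a) for $i-1$, the ring $\Lambda_i$ is finite, free, and nonzero over $B_{i+1}[b]/(gb-x_{i+1}^{e_iq_{i-1}})$. This relation is monic, up to sign, in both $b$ and $x_{i+1}$. So $\Lambda_i$ is finite and free over $B_{i+1}$, which is (a), and also over $B_{i+2}[b]$.

Write $q=q_i$, $\xi=a^q$, $\eta=b^q$, and set $\fa=\fa_i=(\xi,\eta)\Lambda_i$. By the last observation, $\Lambda_i$ is free over the polynomial ring $\kk[\xi,\eta]$, and $g$ is a nonzerodivisor on it. Let $m=\lfloor q/(2r+2)\rfloor$. From $b^{r+1}\in(gb,a)$ we obtain
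\[
\fa\subseteq((gb)^m,a^m)=\bigl(x_{i+1}^{e_imq_{i-1}},\,x_{i+2}^{e_imq_{i+1}}\bigr).
\]
As $m\ge q/(4(k+3))$, we have $e_im\ge3e_{i+1}q$, and (b) follows.

We turn to (c). By induction $O'=\Lambda_i/\fa_{i-1}\Lambda_i$ is a definable algebra, and the elements
\[
X=x_i^{q_i}=g^q\xi,\qquad Y=x_{i+1}^{e_iq_{i+1}}=g^q\eta
\]
are definable in it. Because $q$ is a power of $p$,
\begin{equation}\label{eq:frobenius}
Y=\sum_{l=0}^rc_l^q\,\xi^l\eta^{r+1-l}.
\end{equation}
We will recover the coefficients $c_l^q$ using only multiplication by $X$ and $Y$. Note that $g^q\in\fa^r$, and that (b) for $i-1$ gives
\begin{equation}\label{eq:precision}
\fa_{i-1}\Lambda_i\subseteq(X^3,Y^3)\subseteq g^q\fa^{r+3}.
\end{equation}

For $1\le s\le r+1$, call $u=(u_0,\dots,u_s)\in(O')^{s+1}$ an \emph{$s$-chain} if $Xu_l=Yu_{l+1}$ for all $l<s$. This is a definable condition. Each $w\in\Lambda_i$ gives the $s$-chain $(\xi^l\eta^{s-l}w)_l$. Conversely, for every $s$-chain there is $w\in\Lambda_i$ with
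\begin{equation}\label{eq:chain}
u_l\equiv\xi^l\eta^{s-l}w\pmod{\fa^{s+1}}\qquad(0\le l\le s).
\end{equation}
Indeed, lift $u$ to $\Lambda_i$. Canceling $g^q$ and using \eqref{eq:precision} gives $\xi u_l-\eta u_{l+1}\in\fa^{s+2}$. Expand the $u_l$ in a basis of $\Lambda_i$ over $\kk[\xi,\eta]$, and discard the terms of degree greater than $s$ in $\xi,\eta$. The truncations $u_l'$ satisfy $\xi u_l'=\eta u_{l+1}'$ exactly. Hence $\xi^su_0'=\eta^su_s'$, so $u_0'=\eta^sw$ for some $w$, and \eqref{eq:chain} follows. The module $\fa^s/\fa^{s+1}$ is free over $O_i$ on the monomials of degree $s$ in $\xi,\eta$. So the class of $w$ in $O_i$ is determined by $u$; denote it by $[u]$.

By \eqref{eq:chain}, the ideal $\fa O'$ is the set of sums $u_0+v_1$ with $u,v$ both $1$-chains. It is therefore definable, and so is the algebra $O_i=O'/\fa O'$. Also $x_i^{q_i}=X$ vanishes in $O_i$.

Fix $1\le j\le r$. Consider the definable module of pairs $(z,z')\in(O')^2$ for which there exist $(r+1)$-chains $u^0,\dots,u^r,v^0,\dots,v^r$ with
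\[
Yz=\sum_{l=0}^ru^l_l,\qquad Yz'=\sum_{l=0}^rv^l_l,\qquad u^j=v^0.
\]
By \eqref{eq:frobenius} it contains every pair $(z,c_j^qz)$. Conversely, for any pair in it, comparison of \eqref{eq:frobenius} and \eqref{eq:chain} in $\fa^{r+1}/\fa^{r+2}$ gives $[u^l]=c_l^qz$ and $[v^l]=c_l^qz'$. Hence $z'=[v^0]=[u^j]=c_j^qz$ in $O_i$. The image of this module in $O_i^2$ is thus the graph of multiplication by $c_j^q$. The elements $c_j^q$ are the $y^{q_{i+2}}$ with $y\in\mathcal Y_{i+2}$, so (c) is proved.

To finish, put $N=q_{k+2}$ and $O=O_k/(x_{k+1},x_{k+2})$. By (a) and (b), $O$ is free over $Q$ of some rank $\rho\ge1$. By (c), the ideal $\fc=(y_1^N):_Oy_2^N$ is definable. Flatness and Lemma~\ref{lem:rees} give $\dim_\kk\fc/\fm_Q\fc>\rho N$. This quotient is a module over the $\rho$-dimensional algebra $O/\fm_QO$, and as a $B$-module it is supported only at $\fm$, because the $x_i$ are nilpotent in $O$. Thus $\mu_{B_\fm}(\fc_\fm)>N$. By \eqref{eq:lower}, $\mu(\fp^{(n)})>n^{F_{d-8}}$ for $n\in\Omega$, with $\dim(R)=k+10=d$.
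\qed

\begin{thebibliography}{99}

\bibitem{Abh} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem{Asch} M.~Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. \textbf{17} (2004), 407--441.

\bibitem{BCV} W.~Bruns, A.~Conca, and M.~Varbaro, \emph{Castelnuovo--Mumford regularity and powers}, in Commutative Algebra, Springer, 2021, 147--158.

\bibitem{CS} G.~Caviglia and E.~Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005), 1365--1373.

\bibitem{CFN} M.~Chardin, A.~L.~Fall, and U.~Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. \textbf{258} (2008), 69--80.

\bibitem{Cohen} I.~S.~Cohen, \emph{Commutative rings with restricted minimum condition}, Duke Math. J. \textbf{17} (1950), 27--42.

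\bibitem{Cut} S.~D.~Cutkosky, \emph{Analytic spread of filtrations on two-dimensional normal local rings}, Nagoya Math. J. \textbf{249} (2023), 239--268.

\bibitem{DM} H.~Dao and J.~Monta\~no, \emph{Symbolic analytic spread: upper bounds and applications}, J. Inst. Math. Jussieu \textbf{20} (2021), 1969--1981.

\bibitem{Dutta} S.~P.~Dutta, \emph{Symbolic powers, intersection multiplicity, and asymptotic behaviour of Tor}, J. London Math. Soc. (2) \textbf{28} (1983), 261--281.

\bibitem{Forster} O.~Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. \textbf{84} (1964), 80--87.

\bibitem{HT} L.~T.~Hoang and N.~T.~T.~Tam, \emph{On Castelnuovo--Mumford regularity of symbolic powers}, arXiv:2612.20514.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{Lazard} D.~Lazard, \emph{Alg\`ebre lin\'eaire sur $K[X_1,\dots,X_n]$ et \'elimination}, Bull. Soc. Math. France \textbf{105} (1977), 165--190.

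\bibitem{MM} E.~W.~Mayr and A.~R.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{Mon} J.~Monta\~no, \emph{The symbolic and divisorial analytic spreads are finite}, arXiv:2608.31155.

\bibitem{Mumford} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem{Sally} J.~D.~Sally, \emph{Numbers of generators of ideals in local rings}, Marcel Dekker, 1978.

\bibitem{Swanson} I.~Swanson, \emph{Powers of ideals. Primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. \textbf{307} (1997), 299--313.

\end{thebibliography}

\end{document}
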